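# Traveling waves of continuous optimal velocity models with prescribed relaxation time, road length and number of vehicles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikeda, Kan and Ogawa constructed periodic, homoclinic and heteroclinic orbits for the profile equation of the continuous optimal velocity model after replacing one coefficient by a free parameter. They left the original problem open. We prove existence for the original problem, with no smallness assumption. For all the standard viscosities, periodic waves and pulses exist if and only if $2\tau\max V'>1$. On a ring road of given length carrying a given number of vehicles, there is a wave with $j$ jams whenever the $j$-th Fourier mode of uniform flow is unstable. We also obtain pulses with prescribed peak density, waves on linearly stable rings, and heteroclinic cycles for explicit ranges of $\tau$.

## 1. Introduction

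### The model

Consider
$$
\rho_t+(\rho v)_x=0,\qquad
v_t+vv_x=\frac{\partial_x V(1/\rho)}{2\tau\rho}+\kappa(\rho)v_{xx}+\frac{V(1/\rho)-v}{\tau},\tag{1}
$$
with relaxation time $\tau>0$. We keep the standing assumptions of [IKO]:

- $V\in C^1([0,\infty))\cap C^2((0,\infty))$, $V'>0$ on $(0,\infty)$, and $V'(u)\to0$ as $u\to\infty$. For some $U>0$, $V''>0$ on $(0,U)$ and $V''<0$ on $(U,\infty)$.
- $\kappa\in C^1((0,\infty))$ is positive.

Put $K_c=1/(2\tau)$ and
$$
K_0=V'(0)\ <\ K_1=\max_{u>0}\frac{V(u)-V(0)}u\ <\ K_M=V'(U).
$$

A solution depending only on $z=x+ct$ has constant flux $K=\rho(v+c)$. For $K\ne0$ the headway $u=1/\rho>0$ solves
$$
u_z=w,\qquad w_z=a(u)f(u)+b(u)h(u)w,\tag{2}
$$
where
$$
a=\frac1{\tau\kappa(1/u)},\qquad b=\frac{ua}2,\qquad f=u-\frac{V(u)+c}K,\qquad h=f'+\mu,
$$
and
$$
\mu=2\tau K-1.\tag{3}
$$
Conversely, every positive solution of (2)–(3) gives a solution of (1).

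A *cycle* of (2) is a pair of heteroclinic orbits, one in $w>0$ and one in $w<0$, joining the same two equilibria in $u>0$. A *closed orbit* is a nonconstant periodic orbit, a homoclinic orbit, or a cycle. When (3) holds, we call these a *periodic wave*, a *pulse*, and a *front–back pair*. None of them occurs for $K=0$, since then $uV'(u)u_z=-2(V(u)+c)$ is a scalar equation with at most one equilibrium.

The dispersion relation of uniform flow with headway $r$ is [IKO, §2.1]
$$
\Lambda^2+A\Lambda+B-iC=0,\qquad A=\frac1\tau+\kappa(1/r)k^2,\quad B=\frac{k^2r^2V'(r)}{2\tau},\quad C=\frac{krV'(r)}\tau .
$$
The wavenumber $k\neq0$ is unstable exactly when $C^2>A^2B$, that is, when $2\tau V'(r)>(1+\tau\kappa(1/r)k^2)^2$. Define
$$
I=\{r>0:V'(r)>K_c\},\qquad 
T_H(r)=2\pi\left(\frac{\tau\kappa(1/r)}{\sqrt{2\tau V'(r)}-1}\right)^{1/2}\quad(r\in I).
$$
Thus the wavelength $T$ is unstable if and only if $r\in I$ and $T>T_H(r)$. If $K_c<K_M$, then $I$ is a bounded open interval containing $U$. Otherwise $I$ is empty.

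### Previous results

The strongest results I know for (1) are those of Ikeda, Kan and Ogawa [IKO, Theorems 1–3]. They drop (3) and show that, for suitable $(K,c)$, heteroclinic, homoclinic and periodic orbits of (2) exist for *some* value of $\mu$. For $K\le K_1$, their results on closed orbits need
$$
\int_1^\infty\frac{d\rho}{\rho^3\kappa(\rho)}=\infty,\qquad\text{equivalently}\qquad\int_0^1b(u)\,du=\infty.\tag{H}
$$
The standard viscosities are $\kappa_0$ (Kühne), $\kappa_0/\rho$ (Kerner–Konhäuser) and $1/(6\tau\rho^2)$ (Lee–Lee–Kim). Only the last satisfies (H). The authors describe their work as a first step towards the problem with (3), which they treat numerically. They also ask what happens without (H).

Lee, Lee and Kim [LLK] had earlier classified the phase portraits without proofs. For a different pressure law, Delgado and Saavedra [DS] proved local bifurcation results and continued the branches numerically. Ikeda and Miyaji [IM] recently constructed waves of the microscopic optimal velocity model for $V$ close to a step function, including periodic waves with sufficiently many vehicles.

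### New results

Theorems 1–4 concern (1) itself, with $\tau$ prescribed. We use the condition
$$
\rho\kappa'(\rho)/\kappa(\rho)\ \text{ is nondecreasing}.\tag{LC}
$$
It says that $\log\kappa$ is convex in $\log\rho$. It holds for every power law and for every finite sum of power laws with positive coefficients.

**Theorem 1 (sharp threshold).** *Assume (LC). Periodic waves exist if and only if $2\tau K_M>1$, and the same is true of pulses. Every periodic wave, pulse or front–back pair has $K_c<K<K_M$.*

**Theorem 2 (ring roads).** *Assume (LC), and that either $\liminf_{\rho\to\infty}\rho^2\kappa(\rho)>0$ or $0<K_0<K_c$. Let $L,N>0$ and let $j\ge1$ be an integer. Suppose that the $j$-th Fourier mode of uniform flow with $N$ vehicles on a ring of length $L$ is unstable:*
$$
2\tau V'(L/N)>\bigl(1+\tau\kappa(N/L)(2\pi j/L)^2\bigr)^2 .
$$
*Then there is a periodic wave with minimal period $L/j$ and $\int_0^L\rho\,dx=N$. Its density has exactly $j$ local maxima on the ring.*

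**Theorem 3 (prescribed peak density; waves on stable rings).** *Assume (LC) and $K_c<K_M$.*

*(a) For every $r\in I$ and $T>T_H(r)$ there is a periodic wave with minimal period $T$ and $\min u=r$. For every $r\in I$ with $r\ge U$ there is a pulse with $\min u=r$.*

*(b) There are pulses whose limiting headway $q$ satisfies $2\tau V'(q)<1$. There are arbitrarily long rings that carry a periodic wave although $2\tau V'(L/N)<1$, so that uniform flow is linearly stable at all wavelengths.*

**Theorem 4 (front–back pairs).** *Let $K_c<K_M$, and assume one of the following:*

*(i) (H) holds and $0<K_0<K_c$;*

*(ii) (LC) holds and $K_1<K_c$.*

*Then a front–back pair exists. For every $r\in I$ and $T>T_H(r)$ there is a periodic wave with minimal period $T$ and $\max u=r$. For every $r\in I$ with $r\le U$ there is a pulse with $\max u=r$.*

Theorems 1–3 cover all three standard viscosities and every admissible $V$, with no upper restriction on $\tau$. Theorem 4(i) gives all three kinds of wave under the viscosity hypothesis of [IKO] alone. Some upper restriction on $\tau$ is necessary in Theorem 4 when $K_0>0$: a front–back pair has $K>K_0$ and, by Lemma 7(a) below, $2\tau K^2<K_M$.

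For example, take the data of [IKO, Figure 1], where $L=2.33$, $N=77$ and $\tau=1/2$. Then $L/T_H(L/N)\approx9.6$ for the Lee–Lee–Kim viscosity and $\approx14.5$ for Kühne's. Theorem 2 gives at least 9 and 14 distinct waves on exactly that ring. Theorem 4(ii) also applies, since $K_1\approx0.81<K_c=1<K_M\approx1.51$.

Our last result explains the roles of (H) and (LC).

**Proposition 5.** *(a) Let $K_0>0$. Condition (H) holds if and only if, for every $K\in(K_0,K_M)$, system (2) has a cycle for some $(c,\mu)$.*

*(b) Let $V=V_0\tanh(\beta(u-U))+V_1$ with $V_0,\beta>0$. There are $\tau$ with $2\tau K_M<1$ and a smooth positive $\kappa$ for which (1) has a periodic wave. So (LC) cannot be omitted from Theorem 1.*

Sufficiency in (a) is due to [IKO]; necessity is new. We make no claims about uniqueness or dynamical stability of the waves.

The continuation argument follows the global bifurcation method of Rabinowitz [R] and Alexander–Yorke [AY]. The Lyapunov function is motivated by the classical comparison of the two primitives in a Liénard equation; see [CZ] for nonexistence tests for limit cycles. The main work is to exclude vacuum and infinite density along the branches.

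## 2. Closed orbits

In this section $\mu$ is arbitrary. For a closed orbit, write $p=\inf u>0$ and $q=\sup u$.

**Lemma 6.** *Every closed orbit satisfies*
$$
0<K\le\frac{V(q)-V(p)}{q-p}<K_M,\tag{4}
$$
*and there is $m\in(p,q)$ such that*
$$
f>0\text{ on }(p,m),\qquad f<0\text{ on }(m,q),\qquad f'(m)<0.\tag{5}
$$

*Proof.* Either $p$ is attained at a point where $w=0$ and $w_z\ge0$, or $(p,0)$ is an equilibrium. Hence $f(p)\ge0$, and likewise $f(q)\le0$. This excludes $K<0$, for which $f'>0$, and gives (4).

The set $\{u>0:f'(u)<0\}$ is an open interval, and $f$ is strictly increasing on either side of it. So $f$ has at most three zeros. Since $f(p)\ge0\ge f(q)$, any zero in $(p,q)$ lies in this interval, is unique, and satisfies (5).

Such a zero exists. Otherwise the identity $\bigl(w-\int^ubh\bigr)_z=af$ would give a continuous function that is strictly monotone around the closed orbit. ∎

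Since $V(q)/q\to0$ as $q\to\infty$, (4) has the following consequence:
$$
K\ge k>0,\ \ p\le r\quad\Longrightarrow\quad k(q-r)\le V(q)-V(0)\quad\Longrightarrow\quad q\le R(k,r)<\infty.\tag{6}
$$

Call a closed orbit a *loop* if it consists of two graphs $w_-(u)<0<w_+(u)$ over $(p,q)$, with $w_\pm(p)=w_\pm(q)=0$. Cycles are loops. So are periodic orbits: they have $f(p)>0>f(q)$, and a planar periodic orbit meets each of the transversals $[p,m)\times\{0\}$ and $(m,q]\times\{0\}$ only once. In particular, a periodic wave has one maximum and one minimum per minimal period.

**Lemma 7.** *For a loop, put $D=w_+-w_-$.*

*(a) $(w_+^2-w_-^2)'=2bhD$. Hence $\int_p^qbhD\,du=0$, and $h$ changes sign in $(p,q)$.*

*(b) $|w_\pm|\le D\le D(m)$, and $D(m)^2\ge8\int_Ja|f|$ for both $J=[p,m]$ and $J=[m,q]$.*

*(c) For both $J=[p,u]$ and $J=[u,q]$,*
$$
|w_\pm(u)|\le\Bigl(2\int_Ja|f|\Bigr)^{1/2}+2\int_Jb|h|.
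$$

*Proof.* Both graphs solve
$$
ww'=af+bhw.\tag{7}
$$
Subtraction gives (a), as $h$ is not constant on any interval.

Dividing by $w$ before subtracting gives $D'=af\,(1/w_++1/|w_-|)$. So $D$ is largest at $m$. Also $|(D^2)'|\ge8a|f|$, because $D(1/w_++1/|w_-|)\ge4$. This proves (b).

For (c), integrate (7) from the endpoint of $J$ at which $w$ vanishes. Then $M=\max_J|w|$ satisfies $M^2\le2\int_Ja|f|+2M\int_Jb|h|$, which gives the bound. ∎

**Lemma 8.** *Under (LC), every closed orbit has $\mu>0$.*

*Proof.* With $\rho=1/u$, the function
$$
\lambda(u)=\frac{b'(u)}{a(u)}=\frac12\Bigl(1+\frac{\rho\kappa'(\rho)}{\kappa(\rho)}\Bigr)
$$
is nonincreasing in $u$. Put $\lambda_0=\lambda(m)$, $G(u)=-\int_m^uaf$ and $\Phi(u)=\int_m^ubh$. Integration by parts gives
$$
Q:=\Phi-\lambda_0G=bf+\int_m^u(\lambda_0-\lambda)af+\mu\int_m^ub .
$$
Suppose $\mu\le0$. By (5), all three terms are nonnegative on $(p,m)$ and nonpositive on $(m,q)$, and the first is nonzero there. Thus $fQ>0$ on $(p,q)\setminus\{m\}$.

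Let $y=w-\Phi(u)$, so that $y_z=af$, and define
$$
E=e^{\lambda_0y}G(u)+\int_0^yte^{\lambda_0t}\,dt .
$$
Then
$$
E_z=e^{\lambda_0y}af\,(\lambda_0G-w+y)=-e^{\lambda_0y}afQ .
$$
So $E$ is nonincreasing and nonconstant around the closed orbit, which is impossible. ∎

## 3. Upper bounds for the density

**Lemma 9.** *Assume (H) and $0<K_0<K_c$, and let $0<r\le R$. Among loops with $\mu\le2\tau K-1$ and $r\le q\le R$, the minimum $p$ is bounded away from zero.*

*Proof.* At a zero of $h$ in $(p,q)$ we have $V'=K(1+\mu)\le2\tau K^2$. As $\min_{[0,R]}V'>0$, the flux $K$ is bounded away from zero. By (4) it is bounded above. Hence $\mu$, $c=Km-V(m)$, $f'$ and $h$ are uniformly bounded.

Suppose $p_n\to0$ along a sequence of such loops. Pass to a subsequence on which $K_n,c_n,\mu_n,m_n$ converge, and denote limits by dropping $n$. Then $f_n\to f$ and $h_n\to h$ uniformly on $[0,R]$.

*Case $m>0$.* The function $f$ is nonnegative on $[0,m]$ and strictly concave on $[0,U]$. For $0<\delta<\min(m,U)$ it follows that $f(u)\ge uf(\delta)/\delta>0$ on $(0,\delta]$. By (H) and Fatou's lemma, $\int_{p_n}^{m_n}af_n\to\infty$. Lemma 7(b) gives $D_n(m_n)\to\infty$. This contradicts Lemma 7(c) on $[m_n,q_n]$.

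*Case $m=0$.* Since $K_n<V'(m_n)$, we have $K\le K_0$. Therefore
$$
h(0)\le2\tau K-K_0/K\le2\tau K_0-1<0 .
$$
Choose $\delta\in(0,r)$ such that $h_n\le-\delta$ on $[0,\delta]$ for large $n$.

On $[m_n,\delta]$, (7) gives $w_{n,+}'\le-\delta b$. Hence
$$
w_{n,+}(m_n)\ge\delta\int_{m_n}^\delta b\to\infty.
$$
Put $W_n=-w_{n,-}$. Lemma 7(a), integrated over $[p_n,m_n]$, gives $W_n(m_n)\ge w_{n,+}(m_n)$. On $[m_n,\delta]$ we have $|f_n(u)|\le Cu$, so
$$
W_n'=\frac{af_n}{W_n}-bh_n\ge b\Bigl(\delta-\frac{2C}{W_n}\Bigr).
$$
For large $n$, $W_n$ therefore increases on $[m_n,\delta]$, and $W_n(\delta)\to\infty$. This contradicts Lemma 7(c) on $[\delta,q_n]$. ∎

In the next lemma, a bound on the number of vehicles takes the place of (H).

**Lemma 10.** *Assume $\liminf_{\rho\to\infty}\rho^2\kappa(\rho)>0$. Let $0<r\le R$ and $N_*>0$. Among periodic waves with $K\ge K_c$, $r\le q\le R$, and at most $N_*$ vehicles per minimal period, $p$ is bounded away from zero.*

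*Proof.* On $(0,R]$ we have $a\le C/u^2$ and $b\le C/u$. By (4), also $|f'|+|h|\le C$. For $u\in[m,q]$ this gives $|f(u)|\le Cu$, and Lemma 7(c) on $[u,q]$ yields
$$
|w_\pm(u)|\le C_1\bigl(1+\log(R/u)\bigr).
$$
For $u\in[p,m]$ we have $|w_\pm(u)|\le D(m)$ by Lemma 7(b), so the same estimate holds with $2C_1$. Consequently, if $p<r$,
$$
N_*\ge\int_p^q\frac{du}{u\,w_+(u)}\ge\frac1{2C_1}\int_p^r\frac{du}{u\,(1+\log(R/u))}.
$$
The last integral diverges as $p\to0$. ∎

## 4. Global continuation

In this section (3) is imposed. Fix $r\in I$. For a periodic wave with minimal period $T$, let $\mathcal M$ be one fixed choice among
$$
\min u,\qquad\max u,\qquad\bar u=T\Big/\int_0^T\frac{dz}u .
$$

We first separate the periodic waves from the constant solutions. Take $(m,K,s)$ as parameters, with $m,K,m+s>0$, and put $c=Km-V(m)$ and $u=m+s\xi$. For $s\neq0$, the solution of (2) through $(m+s,0)$ corresponds to
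$$
\xi_{zz}=a(m+s\xi)\,\xi\int_0^1f'(m+ts\xi)\,dt+(bh)(m+s\xi)\,\xi_z,\qquad\xi(0)=1,\quad\xi_z(0)=0.\tag{8}
$$
This equation is $C^1$ in all variables and parameters, also at $s=0$.

Let $\Omega$ be the set of parameters for which there are times $0<T_1<T$ such that:

- the solution exists on $[0,T]$, with $m+s\xi>0$;
- its critical points in $[0,T]$ are exactly $0,T_1,T$, and they are nondegenerate;
- $\xi(T_1)<0$.

By the implicit function theorem, $\Omega$ is open and $T_1,T$ are $C^1$ on it. The three choices of $\mathcal M$ extend to $C^1$ functions on $\Omega$, namely $m+s\xi(T_1)$, $m+s$ and $T/\int_0^T(m+s\xi)^{-1}dz$. Each equals $m$ when $s=0$. Define
$$
\Psi=(\xi(T)-1,\ \mathcal M-r),\qquad Z=\Psi^{-1}(0)\cap\{s\ge0\}.
$$
By Section 2, the points of $Z$ with $s>0$ correspond exactly to the periodic waves with $\mathcal M=r$, up to translation. Here $q=m+s$, and $T$ is the minimal period.

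At $s=0$, equation (8) is a linear oscillator, and
$$
\Psi(m,K,0)=\bigl(e^{b(m)h(m)T/2}-1,\ m-r\bigr),\qquad h(m)=2\tau K-\frac{V'(m)}K .
$$
The only possible zero with $s=0$ is
$$
P_0=\bigl(r,\sqrt{K_cV'(r)},0\bigr).
$$
At this point $f'(r)=1-\sqrt{2\tau V'(r)}<0$. So $P_0\in Z$ and $T(P_0)=T_H(r)$. Since $\partial_Kh>0$, the Jacobian of $\Psi$ with respect to $(m,K)$ is invertible at $P_0$.

**Lemma 11.** *Let $u_n$ be periodic waves with $\mathcal M=r$, taking values in a fixed compact subset of $(0,\infty)$. Then the $w_n$ are uniformly bounded. Along a subsequence, $(p_n,m_n,q_n,K_n)\to(p,m,q,K)$ with $K>0$, and one of the following holds.*

*(i) $(m,K,q-m)=P_0$, and the minimal periods $T_n$ tend to $T_H(r)$.*

*(ii) $p<m<q$, and the limiting $f$ satisfies (5). If moreover $T_n$ is bounded, then $(m,K,q-m)\in Z$.*

*Proof.* By Lemma 7(a), $2\tau K_n^2$ is a value of $V'$ on $[p_n,q_n]$. So $K_n$ stays in a compact subset of $(0,\infty)$. This gives the subsequence, and Lemma 7(c) bounds $w_n$. If $p=q$, both equal $r$ and $2\tau K^2=V'(r)$, which gives (i).

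Let $p<q$. If $m=p$ or $m=q$, Lemma 7(c) gives $D_n(m_n)\to0$. Lemma 7(b) then gives $\int_p^qa|f|=0$, which is impossible. So $m$ is a zero of $f$ in $(p,q)$. Since $f(p)\ge0\ge f(q)$, (5) follows as in Lemma 6.

If $T_n$ is bounded, we may assume that it converges and that $u_n(0)=q_n$. By continuous dependence, $u_n$ converges locally uniformly to a periodic solution with range $[p,q]$. Hence $(m,K,q-m)\in\Omega$, and $\Psi$ vanishes there by continuity. ∎

**Proposition 12.** *Let $T_*>T_H(r)$. Suppose that all periodic waves with $\mathcal M=r$ and minimal period at most $T_*$ take values in one compact subset of $(0,\infty)$. Then there is a periodic wave with $\mathcal M=r$ and minimal period exactly $T_*$.*

*Proof.* Suppose not, and let $\mathcal C$ be the connected component of $P_0$ in $Z$. By connectedness, $T<T_*$ on $\mathcal C$. By Lemma 11, $\mathcal C$ is compact.

A compact component of a locally compact metric space is contained in a compact open subset. Hence there is a bounded relatively open set $O\subset\Omega\cap\{s\ge0\}$ containing $\mathcal C$, with $\overline O\subset\Omega$ and with no zero of $\Psi$ on its relative boundary.

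By homotopy invariance, the Brouwer degree of $\Psi(\cdot,\cdot,s)$ on the slice of $O$ at height $s$ is independent of $s\ge0$. It is $\pm1$ at $s=0$, where $P_0$ is the only zero and is nondegenerate. It is $0$ for large $s$, where the slice is empty. This is a contradiction. ∎

**Lemma 13.** *In Lemma 11, suppose that $T_n\to\infty$.*

*(a) If $\mathcal M=\min u$ and $r\ge U$, there is a pulse with minimum $r$. It is a loop with limiting headway $q>r$, and $\bar u_n\to q$ along a subsequence.*

*(b) If $\mathcal M=\max u$ and $r\le U$, there is a pulse with maximum $r$.*

*Proof.* (a) Alternative (ii) of Lemma 11 holds, with $p=r$. On $[r,q]$ the function $f$ is convex, so $f(r)\ge f'(m)(r-m)>0$. Normalize $u_n(0)=r$. Then $u_n$ converges locally uniformly to a nonconstant solution $u$ with values in $[r,q]$.

Write $T_n=T_n^-+T_n^+$, where $u_n$ decreases on $[-T_n^-,0]$ and increases on $[0,T_n^+]$. Along a subsequence, $T_n^\pm\to T^\pm\in[0,\infty]$, and at least one limit is infinite. Suppose $T^+=\infty$; the other case is the same with $z$ reversed. Then $u$ is monotone on $[0,\infty)$, so $(u,w)$ tends to an equilibrium. By (5), this is $(m,0)$ or $(q,0)$.

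Suppose it is $(m,0)$. The linearization there has determinant $-a(m)f'(m)>0$. Its eigenvalues are real, because the orbit approaches without spiralling. So they have the same sign, and that sign is negative. The vector field therefore points strictly into a small ellipse about $(m,0)$ that excludes $(r,0)$, and the same holds for the $n$-th field when $n$ is large. The $n$-th periodic orbit enters this ellipse and cannot return to $(r,0)$, a contradiction.

Thus $u(+\infty)=q$, and $(q,0)$ is an equilibrium. It cannot be reached at a finite value of $z$, so $T^-=\infty$ as well. The same argument gives $u(-\infty)=q$. A zero of $w$ at some $z\ne0$ would, by monotonicity, also be a zero of $w_z$, and hence an equilibrium. So the pulse is a loop.

For each $\varepsilon>0$, the part of a period on which $u_n<q-\varepsilon$ has length bounded independently of $n$. Since $r\le u_n\le q_n\to q$ and $T_n\to\infty$, we get $\bar u_n\to q$.

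(b) Now $f$ is concave on $[p,r]$, so $f(r)\le f'(m)(r-m)<0$. Repeat the argument starting from the maximum. ∎

## 5. Proofs of the theorems

Under (LC), Lemma 8, (3) and (4) show that every periodic wave, pulse or front–back pair satisfies
$$
K_c<K<K_M.\tag{9}
$$

### Proof of Theorem 2

Take $\mathcal M=\bar u$, $r=L/N$ and $T_*=L/j$. The instability hypothesis says that $r\in I$ and $T_*>T_H(r)$.

Consider the periodic waves with $\bar u=r$ and minimal period at most $T_*$. They have $p<r<q$ and at most $T_*/r$ vehicles per period. By (9) and (6), $q$ is uniformly bounded.

If $\liminf_{\rho\to\infty}\rho^2\kappa>0$, Lemma 10 bounds $p$ from below. Otherwise $\log(\rho^2\kappa)$ is a convex function of $\log\rho$ with lower limit $-\infty$ at $+\infty$, so it is nonincreasing. Then (H) holds. In this case $0<K_0<K_c$ by hypothesis, and Lemma 9 bounds $p$ from below.

Proposition 12 now gives a wave with minimal period $L/j$ and $N/j$ vehicles per period. It has one density maximum per period. ∎

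### Proof of Theorem 3(a) and Theorem 1

Take $\mathcal M=\min u$. By (9) and (6), all periodic waves with $\min u=r$ take values in $[r,R(K_c,r)]$. Proposition 12 gives every period $T>T_H(r)$. Letting $T\to\infty$, Lemma 13(a) gives the pulse when $r\ge U$.

In Theorem 1, necessity and the bounds on $K$ follow from (9). Sufficiency follows from Theorem 3(a) with $r=U$. ∎

### Proof of Theorem 3(b)

Let $\ell=\sup I$. Then $\ell>U$, $V'(\ell)=K_c$, and $\gamma:=-V''(\ell)>0$. We claim that for $r<\ell$ close enough to $\ell$, the pulse just constructed has $q>\ell$. This proves (b), since $V'<K_c$ on $(\ell,\infty)$ and the approximating periodic waves have $T_n\to\infty$ and $\bar u_n\to q$.

Suppose instead that $q\le\ell$ along a sequence $r\uparrow\ell$. Put
$$
d=q-r\to0,\qquad\sigma=\frac{q-u}d\in[0,1],\qquad\theta=\frac{q-m}d\in(0,1).
$$
All error terms below are uniform in $\sigma$. We have $V'(u)=V'(q)+\gamma d\sigma+o(d)$. Since $f(m)=f(q)=0$, $K$ is the mean of $V'$ over $[m,q]$. Thus
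$$
K=V'(q)+\tfrac12\gamma d\theta+o(d),\qquad f=\frac{\gamma d^2}{2K_c}\,\sigma(\sigma-\theta)+o(d^2).\tag{10}
$$
As $h$ has a zero in $[r,q]$, it is $O(d)$ there. Lemma 7(c) gives $w_\pm=O(d^{3/2})$. Integrating (7) from $q$ now gives
$$
w_\pm^2=\frac{a(\ell)\gamma d^3}{K_c}\Bigl(\frac{\theta\sigma^2}2-\frac{\sigma^3}3\Bigr)+o(d^3).
$$
Since $w_\pm=0$ at $\sigma=1$, we obtain $\theta\to2/3$. Hence $d^{-3/2}D$ converges uniformly to a positive multiple of $\sigma\sqrt{1-\sigma}$.

By Lemma 7(a), $2\tau K^2$ is the mean of $V'$ with weight $bD$. The mean of $\sigma$ with weight $\sigma\sqrt{1-\sigma}$ is $4/7$. Therefore
$$
2\tau K^2=V'(q)+\tfrac47\gamma d+o(d).
$$
On the other hand, $U<q\le\ell$ gives $V'(q)\ge K_c$. So (10) yields
$$
2\tau K^2\ge\frac{K^2}{V'(q)}\ge2K-V'(q)=V'(q)+\tfrac23\gamma d+o(d).
$$
As $2/3>4/7$, this is a contradiction. ∎

### Proof of Theorem 4

Take $\mathcal M=\max u$. In case (i), Lemma 9 bounds $p$ from below for all periodic waves with $q=r$. In case (ii), (4) and (9) give
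$$
K_c<\frac{V(r)-V(p)}{r-p}.
$$
As $p\to0$ the right side tends to a number at most $K_1<K_c$, so $p$ is again bounded below. Proposition 12 and Lemma 13(b) give the periodic waves and the pulses.

For the front–back pair we use the following result [IKO, Theorem 1, Remark 1 and Proposition 2].

> On the open set of $(K,c)$ where $f$ has three positive zeros, there are $C^1$ functions $\mu_b$ and $\mu_f$ such that (2) has an increasing (respectively decreasing) connection between the outer zeros if and only if $\mu=\mu_b$ (respectively $\mu=\mu_f$). If $K\in(K_1,K_M)$, or if (H) holds and $K\in(K_0,K_M)$, then $c\mapsto\mu_b-\mu_f$ has exactly one zero $c_*(K)$, and changes sign there.

Uniqueness and the sign change make $c_*$ continuous. Hence
$$
\Theta(K)=\mu_b(K,c_*(K))-(2\tau K-1)
$$
is continuous, and each zero of $\Theta$ gives a front–back pair.

Let $\hat K=\sqrt{K_cK_M}\in(K_c,K_M)$. On the cycle with this flux, $h$ takes a negative value by Lemma 7(a). So $1+\mu_b<K_M/\hat K=2\tau\hat K$, that is, $\Theta(\hat K)<0$. It remains to find a positive value of $\Theta$.

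In case (ii), Lemma 8 gives $\Theta(K_c)=\mu_b(K_c,c_*(K_c))>0$.

In case (i), suppose that $\Theta\le0$ on $(K_0,\hat K]$. On a cycle, $p$ and $q$ are the outer zeros of $f$, so
$$
p<U<q,\qquad V'(p)<K.\tag{11}
$$
Hence $p\to0$ as $K\downarrow K_0$, while $U<q\le R(K_0,U)$ by (6). These cycles have $\mu\le2\tau K-1$, which contradicts Lemma 9. ∎

## 6. Proof of Proposition 5

**(a)** Sufficiency of (H) is contained in the result quoted above. For necessity, suppose that $\int_0^1b<\infty$ and that cycles exist for a sequence $K_n\downarrow K_0$.

Since $K_n\ge K_0>0$ and each $h_n$ has a zero, $f_n'$ and $h_n$ are uniformly bounded. By (11), $p_n\to0$ and $q_n>U$. For $0<u\le U$,
$$
f_n(u)=\int_{p_n}^u\Bigl(1-\frac{V'}{K_n}\Bigr)\ \longrightarrow\ \int_0^u\Bigl(1-\frac{V'}{K_0}\Bigr)<0 .
$$
So $m_n\to0$ by (5). On $[p_n,m_n]$ we have $a|f_n|\le Cb$. Lemma 7(c) and the integrability of $b$ give $D_n(m_n)\to0$. But Lemma 7(b) gives
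$$
D_n(m_n)^2\ge8\int_{U/2}^Ua|f_n|
$$
for large $n$, and the right side has a positive limit. This is a contradiction. Thus, without (H), there is no cycle for any $K$ sufficiently close to $K_0$.

**(b)** Fix $0<d<U$. The mean slope of $V$ on $[U-d,U+d]$ is $S=K_M\tanh(\beta d)/(\beta d)$. Since $\sinh(\beta d)>\beta d$, we have $V'(U\pm d)<S^2/K_M$. We can therefore choose $0<K<S$ and $\tau<1/(2K_M)$ with $V'(U\pm d)<2\tau K^2$.

Put $c=KU-V(U)$ and impose (3). Then $f$ is odd about $U$ and positive on $[U-d,U)$, and $h(U)<0<h(U\pm d)$.

Choose a smooth function $\chi\ge0$, not identically zero, even about $U$, and supported in $\{h>0\}\cap(U-d,U+d)$. For $\varepsilon,\delta>0$, define $\kappa$ by $a=\varepsilon^2(\chi+\delta)$. With dots denoting derivatives in $\varepsilon z$, (2) becomes
$$
\ddot u=(\chi+\delta)\Bigl(f+\frac\varepsilon2uh\,\dot u\Bigr).
$$
For $\varepsilon=0$ and $0<s\le d$, the orbit through $(U+s,0)$ is periodic, with
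$$
|\dot u|=W_s(u)=\Bigl(2\int_{U-s}^u(\chi+\delta)f\Bigr)^{1/2}.
$$
For small $\varepsilon$, the energy $\dot u^2/2-\int_U^u(\chi+\delta)f$ changes in one turn by $\varepsilon\mathcal J(s)+O(\varepsilon^2)$, locally uniformly in $s\in(0,d]$, where
$$
\mathcal J(s)=\int_{U-s}^{U+s}(\chi+\delta)\,u\,h\,W_s\,du .
$$
As $\delta\to0$, $\mathcal J(d)$ tends to a positive number, because $h>0$ on the support of $\chi$. Fix $\delta$ with $\mathcal J(d)>0$. Since $h(U)<0$, we have $\mathcal J(s_0)<0$ for some small $s_0>0$.

For small $\varepsilon$ the energy change therefore vanishes at some $s\in(s_0,d)$. The energy is strictly monotone along this part of the section $\dot u=0$, so that orbit is periodic. ∎

**Remark.** The statement of [IKO, Theorem 3] includes the assertion that $\mu>0$ for every periodic orbit. Lemma 8 proves this under (LC). It fails for general $\kappa$: the example in (b) has $\mu=2\tau K-1<0$, and one can take $K\in(K_1,K_M)$ by choosing $d$ small. The results of [IKO] used above do not depend on that assertion.
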